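\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\def\KK{\mathbb K}\def\ZZ{\mathbb Z}\def\Gm{\mathbb G_m}\def\GB{\mathcal B}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\m{\mathfrak m}\def\n{\mathfrak n}
\def\e{\mathfrak e}\def\lk{\mathfrak k}\def\lp{\mathfrak p}\def\lt{\mathfrak t}
\def\lu{\mathfrak u}\def\lv{\mathfrak l}
\def\a{\alpha}\def\be{\beta}\def\de{\delta}\def\ga{\gamma}
\def\Lie{{\rm Lie}}\def\Ad{{\rm Ad}}\def\ad{{\rm ad}}\def\PGL{{\rm PGL}}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}

\begin{document}
\begin{center}
{\large\bf Spherical homogeneous spaces of minimal rank\\ in positive characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p$. Over the complex numbers, Ressayre classified the spherical $G$-homogeneous spaces of minimal rank. We classify them for every $p\neq2$, the isotropy group being an arbitrary subgroup scheme. For $p\geq5$, they are induced from Ressayre's affine spaces through possibly non-reduced parabolic subgroups, and they are parametrized by explicit combinatorial data. For $p=3$, exactly three new building blocks occur, in types $A_2$, $C_3$ and $F_4$. For $p=2$, we classify the spaces which are affine or have smooth isotropy, and we find continuous families among the others.

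\section{Introduction}

Let $G$ be a reductive group over an algebraically closed field $\KK$ of characteristic $p\geq0$, with flag variety $\GB$. Reductive groups are smooth and connected. When $p>0$, the isotropy groups of a homogeneous $G$-variety need not be reduced. So a {\it subgroup} $H$ of $G$ means a closed subgroup scheme, and $H_0$ denotes its reduced neutral component. A {\it parabolic} subgroup is any subgroup containing a Borel subgroup. Following \cite{Res}, we say that $(G,H)$ is {\it of minimal rank} if some point of $\GB$ has an open $H_0$-orbit and is fixed by a maximal torus of $H_0$. All complete and all horospherical homogeneous spaces have this property.

Ressayre \cite{Res} proved that over $\mathbb C$ such pairs arise, by products, finite covers and parabolic induction, from tori and from the following pairs of adjoint groups:
\begin{enumerate}
\item[(R1)] $(K\times K,K)$, with $K$ simple and diagonal;
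\item[(R2)] $(\PGL_{2n},{\rm PSp}_{2n})$, $n\geq2$;
\item[(R3)] $({\rm PSO}_{2n},{\rm SO}_{2n-1})$, $n\geq4$;
\item[(R4)] $({\rm SO}_7,G_2)$;
\item[(R5)] $(E_6,F_4)$.
\end{enumerate}
In this article we extend the classification to all subgroup schemes, in every characteristic but $2$.

A pair $(G,K)$ of reductive groups is {\it basic} if $K\cap Z(G)=1$ and $(G_\ad,K)$ is a possibly empty product of pairs (R1)--(R5). Let $Q$ be a subgroup of $G$, let $\pi:Q\to G'$ be a surjection onto a reductive group, and let $H=\pi^{-1}(H')$. Then $G/H=G\times^QG'/H'$, and we say that $(G,H)$ is {\it induced from $(G',H')$ through $Q$}. A pair is {\it standard} if it is induced from a basic pair through a parabolic subgroup.

\begin{theo}\label{th:1}
A standard pair $(G,H)$ is of minimal rank, and $H$ determines $Q$ and $\ker\pi$. Conversely, a pair of minimal rank is standard in each of the following cases:
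\begin{enumerate}
\item $p\neq2,3$;
\item $H$ is smooth;
\item $H_0$ is reductive, that is, $G/H$ is affine.
\end{enumerate}
For $p=2$ and for $p=3$ there are non-standard pairs of minimal rank. For $p=2$ their conjugacy classes can depend on a continuous parameter.
\end{theo}

For $p=3$ we determine all the exceptions. In Section~\ref{sec:exc} we construct a non-reduced subgroup $E$ in each of the adjoint groups of types $A_2$, $C_3$ and $F_4$, of codimension $4$, $10$ and $22$. We have $E_0=U\rtimes(K\cdot\Gm)$, where $U$ is unipotent and $K$ is respectively trivial, of type $A_1$ and of type $G_2$. For general $G$, choose $r\geq0$ simple factors $G_i$ of these types and such a subgroup $E_i$ in each $(G_i)_\ad$. We call the preimage of $\prod E_i$ in $G$ an {\it exceptional subgroup}. We write $K_i$ for the semisimple subgroup of $G_i$ lifting the factor $K$ of $E_i$.

A pair $(G,H)$ is {\it faithful} if $H$ contains no nontrivial normal subgroup of $G$. It is {\it primitive} if moreover $H$ lies in no proper smooth parabolic subgroup.

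\begin{theo}\label{th:2}
Assume that $p=3$. The pairs of minimal rank are those induced through a parabolic subgroup $Q$ from a primitive pair of minimal rank, and $H$ determines $Q$ and $\ker\pi$. The primitive pairs of minimal rank are exactly the faithful pairs induced from a basic pair through an exceptional subgroup, by a homomorphism which is trivial on the $K_i$.
\end{theo}

For $p\geq5$ the classification can be written in terms of the root datum. Fix a maximal torus and a Borel subgroup $T\subset B$, with character group $X$ and simple roots $\Delta$. As in \cite{Res}, each pair (R1)--(R5) defines an involution of the vertices of a Dynkin diagram. It exchanges the two copies for (R1), exchanges the two ends of $B_3$ for (R4), and is a diagram automorphism of order two otherwise.

\begin{theo}\label{th:3}
Assume that $p\geq5$. The conjugacy classes of subgroups of minimal rank of $G$ are in bijection with the quadruples $(I,\sigma,q,M)$ where:
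\begin{enumerate}
\item $I\subset\Delta$, and $\sigma$ is an involution of $I$ such that $(I,\sigma)$ is a disjoint union of diagrams with involution of types {\rm(R1)--(R5)};
\item $q:\Delta\to\{0,1,p,p^2,\dots\}$ does not vanish on $I$, and $q_\a\in q_\be\ZZ$ whenever $\a\in I$ is adjacent to $\be\in\Delta$;
\item $M$ is a subgroup of $X$ with $\pr M\a\subset q_\a\ZZ$ for all $\a\in\Delta$;
\item for all $\a\in I$, $M$ contains $q_\a\a-q_{\sigma\a}\sigma\a$ and is orthogonal to $\a^\vee/q_\a+(\sigma\a)^\vee/q_{\sigma\a}$.
\end{enumerate}
\end{theo}

Let us compare these results with earlier work. Non-reduced parabolic subgroups were classified by Wenzel \cite{Wen} and Haboush--Lauritzen \cite{HL} for $p\geq5$, and by Maccan \cite{Mac} for $p=2,3$. Knop \cite{Kn} treated the groups of rank one, and found a non-standard horospherical subgroup of ${\rm SL}_2$ for $p=2$. Knop and R\"ohrle \cite{KR1,KR2} classified the smooth connected reductive spherical subgroups up to isogeny, in all characteristics. The list of Proposition~\ref{prop:blocks} could be extracted from their tables; we derive it instead by adapting the method of \cite{Res}.

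The closest result is due to Maccan and Terpereau \cite{MT}, who classify the horospherical subgroup schemes. For $p\geq5$ their classification is the case $I=\emptyset$ of Theorem~\ref{th:3}. Their preprint also states that horospherical subgroups have parabolic normalizers when $p=3$. That case needs a correction: the exceptional subgroup of $\PGL_3$ is horospherical, self-normalizing and not parabolic.

In characteristic $2$ our result is partial. The reduction to primitive pairs remains valid, but we do not classify the non-affine primitive pairs.

Section~\ref{sec:first} describes $H_0$, and Section~\ref{sec:red} reduces the problem to primitive pairs. Section~\ref{sec:aff} treats the affine case. In Section~\ref{sec:lie}, the main step, we determine the Lie algebras of the primitive pairs. The theorems are proved in Section~\ref{sec:proofs}.

\section{First properties}\label{sec:first}

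\subsection{Notation}

Kernels, intersections and stabilizers are scheme-theoretic. Lie algebras are denoted by Gothic letters, and $G^S$ is the centralizer of a torus $S$. For a root $\ga$ we have the root subgroup $U_\ga$, with parametrization $u_\ga$, and Chevalley vectors $e_\ga$, $f_\ga=e_{-\ga}$ and $h_\ga=[e_\ga,f_\ga]$. If $G_i$ is a simple factor of $G$, the $e_\ga$ and $h_\ga$ attached to its roots span a $G$-stable restricted subalgebra $\g_i'$. For $p>0$, restricted subalgebras correspond to subgroups of height at most one. We shall also use the following facts.

\begin{enumerate}
\item[(F1)] If $(G,H)$ is faithful, $\h$ contains no nonzero $G$-stable subspace. Indeed, $\bigcap_g\Ad(g)\h$ is the Lie algebra of the normal subgroup $\bigcap_ggHg^{-1}$.
\item[(F2)] A torus acting on a connected group scheme, and trivially on its Lie algebra, acts trivially. Indeed, it acts trivially on the local ring at the identity.
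\item[(F3)] Let $\lambda$ be a cocharacter of a subgroup $\Gamma$ of $G$. Let $P$ be the associated smooth parabolic subgroup of $G$, and $U^-$ the opposite unipotent radical. Then $\Gamma\cap U^-$ is connected, and the product map $(\Gamma\cap U^-)\times(\Gamma\cap P)\to\Gamma$ is an open immersion \cite[Proposition 2.1.8]{CGP}.
\end{enumerate}

\subsection{Quotients and centralizers}

\begin{lemma}\label{lem:quot}
Let $f:G\to G'$ be a surjection of reductive groups. If $(G,H)$ is of minimal rank, so is $(G',f(H))$. The converse holds if $\ker f$ is central or contained in $H$.
\end{lemma}

\begin{proof}
The map $f$ induces a surjection of flag varieties whose fibers are homogeneous under $(\ker f)_0$. It maps the maximal tori of $H_0$ onto those of $f(H)_0$. This gives the first assertion and the central case. If $\ker f\subset H$, the preimage of the open orbit is an orbit, and Borel's theorem provides the required fixed point in a fiber.
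\end{proof}

\begin{lemma}\label{lem:loc}
Let $(G,K)$ be of minimal rank with $K$ reductive, and let $S'$ be a subtorus of $K$. Then $(G^{S'},K^{S'})$ is of minimal rank.
\end{lemma}

\begin{proof}
Let $Kx$ be open in $\GB$, with $x$ fixed by a maximal torus $S\supset S'$ of $K$. Suppose that $S'$ fixes $gx$, with $g\in K$. After multiplying $g$ by an element of $K_x$ we have $g^{-1}S'g\subset S$, whence $g\in K^{S'}N_K(S)$. So $(Kx)^{S'}$ is a finite union of $K^{S'}$-orbits, each containing a point fixed by $S$. One of them is open in $G^{S'}x$, which is the flag variety of $G^{S'}$.
\end{proof}

\subsection{The group $H_0$}

The next proof begins as in \cite{Res}. The end is different, because we do not know in advance that $H_0$ has a Levi decomposition.

\begin{prop}\label{prop:H0}
The pair $(G,H)$ is of minimal rank if and only if $H_0=UK$, where $P=U\rtimes L$ is a Levi decomposition of a smooth parabolic subgroup, $K\subset L$ is reductive, and $(L,K)$ is of minimal rank. In this case $H(\KK)\subset P$, and every smooth parabolic subgroup containing $H_0$ contains $P$.
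\end{prop}

\begin{proof}
The open $P$-orbit in $\GB$ is $U\times\GB_L$, so the condition is sufficient.

Conversely, let $H_0x$ be open, with $x$ fixed by a maximal torus $S$ of $H_0$. Let $P$ be any minimal element among the smooth parabolic subgroups containing $H_0$. Since $Px$ is open, $P_x$ is a Borel subgroup $B_L$ of a Levi subgroup $L$. The projection $K$ of $H_0$ to $L$ lies in no proper smooth parabolic subgroup, so it is reductive by the Borel--Tits theorem. Projecting to $\GB_L$ shows that $(L,K)$ is of minimal rank.

The solvable group $(H_0\cap UB_L)_0$ has an open orbit through $x$ in the affine variety $Ux$. Its maximal torus $S$ fixes $x$, so this is an orbit of a unipotent group, and it is closed. Hence $Ux\subset H_0x$ and $UKx=H_0x$. It follows that $K\cap B_L$ is transitive on $Z=UK/H_0$. As $S$ fixes the base point, the unipotent radical of $(K\cap B_L)_0$ is already transitive. So all highest weight vectors of the $K$-module $\KK[Z]$ are constant, and $K$ acts trivially on $\KK[Z]$. But $Z$ is affine, being homogeneous under $U$. Therefore $Z$ is a point, and $H_0=UK$.

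Finally, $U$ is the unipotent radical of $H_0$ and $P$ is its reduced normalizer. This gives the last assertions.
\end{proof}

From now on, the letters $P,U,L,K$ attached to a pair of minimal rank have this meaning.

\section{Reduction to the case of primitive pairs}\label{sec:red}

Let $Q$ be a parabolic subgroup. Its reduced part $P'=U'\rtimes L'$ is defined by a central cocharacter $\lambda$ of $L'$. Let $\pi:Q\to G'$ be a surjection onto a reductive group. Then $\pi(U')=1$ and $\pi(L')=G'$, so $\pi\circ\lambda$ is central. Since $\lambda^{-1}$ contracts $U'^-$, we obtain with (F3)
\begin{equation}\label{eq:Q}
Q=(Q\cap U'^-)\,P',\qquad \pi(Q\cap U'^-)=\pi(U')=1.
\end{equation}

\begin{prop}\label{prop:red}
A pair induced from $(G',H')$ through a parabolic subgroup is of minimal rank if and only if $(G',H')$ is. Every pair of minimal rank is induced in this way from a primitive pair.
\end{prop}

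\begin{proof}
If $H=\pi^{-1}(H')$, then $H_0=U'(H\cap L')_0$. So the first assertion follows from Proposition~\ref{prop:H0} and Lemma~\ref{lem:quot}.

For the second, we first divide $G$ and $H$ by the kernel of the action on $G/H$. If the new pair is not primitive, $H$ lies in a proper smooth parabolic subgroup $P''$. Then $P''\supset P$, so its unipotent radical $U''$ lies in $U\subset H$. We conclude by induction on $\dim G$, applied to $(P''/U'',H/U'')$.
\end{proof}

\section{The case when $H_0$ is reductive}\label{sec:aff}

In this section $p$ is arbitrary, and $(G,K)$ is a pair of minimal rank with $K$ reductive. Let $S$ be a maximal torus of $K$. By Lemma~\ref{lem:loc}, the flag variety of $G^S$ is a point, so $T=G^S$ is a maximal torus. Let $\rho$ denote the restriction of characters from $T$ to $S$.

\subsection{Root systems of $G$ and $K$}

\begin{lemma}\label{lem:roots}
For each root $\a$ of $G$ we have $\rho(\a)=q_\a a$, where $a$ is a root of $K$ and $q_\a$ is $1$ or a power of $p>0$. We say that $\a$ lies over $a$. For each root $a$ of $K$, one of the following holds.
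\begin{enumerate}
\item One root $\a$ lies over $a$, with $q_\a=1$ and $U_a=U_\a$.
\item Two roots $\a,\a'$ lie over $a$. They span a Levi subsystem $A_1\times A_1$, one of $q_\a,q_{\a'}$ is $1$, and $U_a=\{u_\a(ct^{q_\a})u_{\a'}(c't^{q_{\a'}})\}$ with $cc'\neq0$. We then call $a$ {\rm double}.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:loc} to $S'=(\ker\rho(\a))_0$. As $G^{S'}$ is not a torus, neither is $K^{S'}$. So $K^{S'}$ has two roots $\pm a$, and the flag variety of $G^{S'}$ has dimension at most $2$. Thus $G^{S'}$ has type $A_1$ or $A_1\times A_1$.

The group $U_a$ lies in the product of the $U_\ga$ such that $\rho(\ga)$ is a positive multiple of $a$. Each projection is nontrivial, for otherwise $K^{S'}$ would map to a torus in a quotient $\PGL_2$ of $G^{S'}$, against Lemma~\ref{lem:quot}. The projections are additive and $S$-equivariant, hence of the form $t\mapsto ct^q$. One exponent is $1$ because $U_a$ is embedded.
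\end{proof}

In particular $Z(K)=K\cap Z(G)$, and the reflection $s_a$ acts on $T$ as $s_\a$ or $s_\a s_{\a'}$. A positive system of $K$ determines one of $G$. Consequently, an element of $G(\KK)$ normalizing $K$ lies in $KT$: modulo $K$, it preserves $S$ and these positive systems.

If $a$ is simple, the positive roots of $G$ made negative by $s_a$ are those over $a$. There is one such root, or two orthogonal ones, so they are simple. Every root of $G$ is obtained from a root over a simple root by applying such reflections $s_a$. So $\Delta$ consists exactly of the roots over the simple roots of $K$. Exchanging $\a$ and $\a'$ defines an involution $\sigma$ of $\Delta$. If $\be$ lies over $b$, the equality $\rho(s_a\be)=s_a\rho(\be)$ reads
\begin{equation}\label{eq:cartan}
q_\be\pr ba=\sum_{\a\text{ over }a}q_\a\pr\be\a .
\end{equation}

\subsection{Blocks}

\begin{prop}\label{prop:blocks}
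The pairs $(G,K)$ of minimal rank with $G$ adjoint and $K$ reductive are the products of the following pairs, called {\rm blocks}:
\begin{enumerate}
\item $K=G$, a simple group;
\item the graph of an isogeny between two simple adjoint groups;
\item the pairs {\rm(R2)--(R5)}, for which all $q_\a$ are $1$;
\item $({\rm PSp}_6,G_2)$, with $p=2$.
\end{enumerate}
Up to conjugacy, $K$ is determined by $\sigma$ and the $q_\a$, $\a\in\Delta$.
\end{prop}

\begin{proof}
The group $K$ is adjoint. The torus $S$ is defined by the characters $q_{\sigma\a}\a-q_\a\sigma\a$, $\a\in\Delta$. Conjugating by $T$, we arrange that $c=c'=1$ for all double simple roots.

By (\ref{eq:cartan}), roots over orthogonal simple roots are orthogonal. So the pair is a product, and we may assume $K$ simple. Let $a,b$ be adjacent simple roots and $\Gamma$ the subdiagram over them. By (\ref{eq:cartan}), $\Gamma$ has no isolated vertex. If neither root is double, $\Gamma$ has the Cartan matrix of $(a,b)$.

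Suppose that both are double. Then $s_as_b$ is a Coxeter element of $\Gamma$, of order $3$, $4$ or $6$. This excludes $A_4$, $B_4$, $C_4$ and $F_4$. Also, $D_4$ is not a union of two pairs of orthogonal vertices. So $\Gamma$ consists of two disjoint edges. By (\ref{eq:cartan}) they have the multiplicity of the edge $(a,b)$.

Suppose that only $a$ is double. Then $\Gamma$ is a chain $\a,\be,\a'$, and we may take the edge $(\a,\be)$ to be simple. Equation (\ref{eq:cartan}) gives
$$q_\a=1,\quad\pr ab=-1,\quad q_{\a'}=-\pr{\a'}\be,\quad\pr ba=-1-\pr{\a'}\be\pr\be{{\a'}}.$$
So $a$ is short and $b$ is long. Either $\Gamma=A_3$ lies over a double edge, or $K=G_2$ and $\Gamma$ is $B_3$ or $C_3$. We have $q_{\a'}=1$, except for $C_3$, where $q_{\a'}=2=p$.

If no simple root is double, $K=G$. If all are, the diagram of $G$ is a double cover of a tree, so $G$ has two simple factors, each isogenous to $K$. By (\ref{eq:cartan}), in each factor $q_\a$ depends only on the length of $a$ and is largest for short $a$. So one projection has all exponents $1$ and is an isomorphism; that is, $K$ is a graph. In the remaining case the double roots are the short ones. The types $C_n$, $B_n$, $F_4$, $G_2$ of $K$ then give the types $A_{2n-1}$, $D_{n+1}$, $E_6$, and $B_3$ or $C_3$ for $G$.

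Let $a$ be a double simple root. By the above, the image of $\langle U_a,U_{-a}\rangle$ in $\PGL_2\times\PGL_2$ is the graph of an isogeny. An isogeny is determined by its restriction to a Borel subgroup, so $S$ and $U_a$ determine $U_{-a}$. This proves uniqueness.

The listed pairs exist. The pairs (R2), (R3) and (R5) come from pinned involutions, (R4) from the octonions, and the last block is the image of (R4) under the special isogeny. In each case, every root $\a$ of $G$ occurs in a root subgroup $U_a$ of the form given in Lemma~\ref{lem:roots}. Let $x\in\GB^T$ and $\ell=\langle U_\a,U_{-\a}\rangle x$. If $\a'$ exists, one of $U_{\pm\a'}$ fixes $\ell$ pointwise. So one of $U_{\pm a}$ acts on $\ell$ with the same orbits as $U_{\pm\a}$, and $\ell\subset K\GB^T$. Thus $K\GB^T$ is a union of fibers of each $\mathbb P^1$-fibration of $\GB$ attached to a simple root. Hence $K\GB^T=\GB$, and one of these finitely many orbits is open.
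\end{proof}

For any reductive $G$, the blocks of $(G,K)$ are those of its image in $G_\ad$.

\subsection{Subgroups with reduced neutral component $K$}

Let $\m$ be a $K$-submodule of $\g$ containing $\lk$. Let $a$ be a double root with $q_\a=q_{\a'}=1$. The weight space $\m_a$ is either $\g_\a\oplus\g_{\a'}$ or $\lk_a$. In the second case we call $a$ {\it thin}. This property is invariant under the Weyl group of $K$. For $\xi\in\m\cap\lt$ and $u\in U_a$ we have $\Ad(u)\xi-\xi\in\m_a$. Therefore
\begin{equation}\label{eq:thin}
a\text{ thin}\ \Longrightarrow\ d\a=d\a'\text{ on }\m\cap\lt.
\end{equation}

\begin{prop}\label{prop:aff}
The faithful pairs $(G,H)$ of minimal rank with $H_0$ reductive are the basic pairs.
\end{prop}

\begin{proof}
Let $(G,H)$ be such a pair and $K=H_0$. Then $H\cap Z(G)=1$. We apply (F1) to each block.

For a block of the first kind, $\h$ would contain $\g_i'$. For the last kind, $\h$ would contain the short root vectors of $C_3$, which generate a $G$-stable subalgebra when $p=2$. So these blocks do not occur. If $G_i$ belongs to a graph, $K$ maps onto $(G_i)_\ad$, so $\h\cap\g_i'$ is $G$-stable and hence zero. Then all exponents are $1$ and all roots of the block are thin for $\h$. In the blocks (R2)--(R5) the double roots are conjugate; they are thin, since otherwise $\g_i'\subset\h$.

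So $(G,K)$ is basic and $\h=\lk+(\h\cap\lt)$. The torus $S$ embeds in $G_\ad$, where it is defined by the characters $\a-\sigma\a$. By (\ref{eq:thin}), $\h\cap\lt\subset\Lie\,S+\Lie\,Z(G)$. Hence $\h=\lk$ and $H$ is smooth. An element of $H(\KK)$ normalizes $K$, so modulo $K$ it lies in $T$. It then normalizes each $U_a$, so it lies in $SZ(G)$. Thus $H=K$.

Conversely, a basic pair $(G,K)$ is of minimal rank by Proposition~\ref{prop:blocks} and Lemma~\ref{lem:quot}. Let $N\subset K$ be normal in $G$. Every Weyl group orbit of roots of $G$ contains a root $\a$ with $e_\a\notin\lk$, so $\Lie\,N\subset\lt$. By (F2), the neutral component of $N$ commutes with all maximal tori. It is therefore central, hence trivial. So $N$ is \'etale, hence central, hence trivial.
\end{proof}

\section{Classification of Lie algebras}\label{sec:lie}

In this section $p$ is an odd prime. Given $P=UL$ and $K$ as in Proposition~\ref{prop:H0}, we apply Section~\ref{sec:aff} to $(L,K)$. We take $T=L^S$, and a Borel subgroup $B\subset P$ inducing the chosen positive roots of $L$. Write $\Delta=\Delta_L\sqcup J$. The {\it level} of a root is the sum of its coefficients on $J$. We shall often use that no root of level zero is trivial on $S$.

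\subsection{Three exceptional subgroups}\label{sec:exc}

Here $p=3$ and $G$ is adjoint. Consider the following data, in Bourbaki's numbering.
$$
\begin{array}{|c|c|c|c|c|}\hline
G&J&\text{semisimple subgroup }K\subset L&\be&\be'\\\hline
A_2&\{\a_1,\a_2\}&1&\a_1&\a_2\\
C_3&\{\a_2\}&\text{diagonal }A_1\subset A_1\times A_1&\a_1+\a_2&\a_2+\a_3\\
F_4&\{\a_4\}&G_2\subset B_3&\a_1+\a_2+\a_3+\a_4&\a_2+2\a_3+\a_4\\\hline
\end{array}
$$
The root $\theta=\be+\be'$ is the highest short root. The cocharacter $\theta^\vee$ defines the grading $\g=\g^{-2}\oplus\cdots\oplus\g^2$ by the level. The roots trivial on $S$ are $\pm\be,\pm\be',\pm\theta$, and they form a system $A_2$.

In the last two cases $\be-\be'=\a_1-\a_3$, and $\g^{\pm1}$ is $\KK^2\otimes\KK^2$ or the spin module. As a $K$-module, it is the sum of a trivial line and a simple module of dimension $3$ or $7$ having a zero weight. Let $w$ span the trivial line of $\g^{-1}$. Since $s_{\a_1}s_{\a_3}$ exchanges $\be$ and $\be'$, we have $w=cf_\be+c'f_{\be'}$ with $cc'\neq0$. In type $A_2$, let $w$ be any vector of this form; all choices are conjugate under $T$. Set
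$$\e=\lu\oplus\lk\oplus\KK h_\theta\oplus\KK w,$$
and let $E$ be the stabilizer of $\e$ in $G$.

\begin{prop}\label{prop:E}
We have $\Lie\,E=\e$ and $E_0=UK\theta^\vee(\Gm)$. The group $E$ is the product of its Frobenius kernel and $E_0$.
\end{prop}

\begin{proof}
By dimension, $\e\cap\lt$ is the hyperplane $\ker d(\be-\be')$. It contains $h_\be$ and $h_{\be'}$, because $\pr{\be-\be'}\be=3$. The map $x\mapsto[x,w]$ is $K$-equivariant, and $e_\be,e_{\be'}$ generate the $K$-module $\g^1$. So $[\g^1,w]\subset\lk\oplus\KK h_\theta$. It follows that $\e$ is a subalgebra, stable under $UK\theta^\vee(\Gm)$.

The algebra $\Lie\,E$ is the normalizer of $\e$. If an element $x$ of it has nonzero level, it is a multiple of $[h_\theta,x]\in\e$. If $x$ has level zero and $S$-weight $a\neq0$, it is a multiple of $[h_a,x]\in\e$. If $x\in\lt$, it preserves $\KK w$ and so lies in $\e\cap\lt$. Thus $\Lie\,E=\e$. By dimension, $E\cap P$ is smooth with neutral component $UK\theta^\vee(\Gm)$.

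The group $V=E\cap U^-$ has Lie algebra $\KK w$. We claim that it has order $3$. By (F2) and (F3), $V\subset G^S$. It embeds in $(G^S)_\ad=\PGL_3$, where it stabilizes the algebra $\e$ of type $A_2$. So it suffices to treat that type.

Identify $\KK^3$ with $\mathcal O=\KK[x]/(x^3)$, so that $w=d/dx$ and $U^-$ lowers degrees. The preimage of $\e$ in $\mathfrak{gl}(\mathcal O)$ is $\mathcal O\oplus{\rm Der}\,\mathcal O$. This is a left $\mathcal O$-module of traceless operators, of dimension $6$. So its orthogonal for the trace form is $\mathcal O$, and $V$ normalizes $\mathcal O$. As $V$ fixes the vector $1$, it acts by algebra automorphisms $x\mapsto x+t$, with $t^3=0$. This proves the claim.

By (F3), the neutral component of $E$ is $VUK\theta^\vee(\Gm)$. An element of $E(\KK)$ normalizes $U$ and $UK$, so modulo $UK$ it lies in $T$. It preserves $\KK w$, so it lies in the torus $\ker(\be-\be')=S\theta^\vee(\Gm)$. Hence $E$ is connected.
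\end{proof}

The algebra $\mathcal O\oplus{\rm Der}\,\mathcal O$ is classical in modular Lie theory. Other non-parabolic subalgebras of this nature in bad characteristic are studied in \cite{Pre,Pur}.

\subsection{From $H$ to its Lie algebra}

Let $(G,H)$ be of minimal rank. For $\a\in\Delta$, let $P^\a\supset B$ be the maximal smooth parabolic subgroup not containing $U_{-\a}$, and $U^\a$ its unipotent radical. If $\a\in J$, then $U^\a\subset U\subset H$.

\begin{lemma}\label{lem:tangent}
Let $\a\in J$. If $\h\subset\lp^\a$, then $H\subset P^\a$.
\end{lemma}

\begin{proof}
The subscheme $Y=H/(H\cap P^\a)$ of $G/P^\a$ has a single point. Assume that its tangent space $TY\subset\g/\lp^\a$ is nonzero. Choose in it an eigenvector $y=\sum c_\be f_\be$ of $S$, the sum being over roots of $U^\a$.

The point $v=1+\varepsilon y$ of $G(\KK[\varepsilon])$ lies in $HP^\a$ after a faithfully flat extension of $\KK[\varepsilon]$. Hence $vU^\a v^{-1}\subset H$. The commutators $vuv^{-1}u^{-1}$ show that $y-\Ad(u)y\in\h$ for all $u\in U^\a(\KK)$. So $[\lu^\a,y]\subset\h$.

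Take $\be$ of maximal level with $c_\be\neq0$. The vector $[e_\be,y]$ is fixed by $S$, so it lies in $c_\be h_\be+\lu$. Therefore $h_\be\in\h$.

The Frobenius kernel of $H$ is normal in $H$ and contained in $P^\a$, so it acts trivially on $Y$. Thus $\h$ kills $TY$. But the coefficient of $f_\be$ in $[h_\be,y]$ is $-2c_\be\neq0$, a contradiction.
\end{proof}

\subsection{The simple factors of a primitive pair}

Assume now that $(G,H)$ is primitive. By Lemma~\ref{lem:tangent},
\begin{equation}\label{eq:notin}
\h\not\subset\lp^\a\quad\text{for all }\a\in J.
\end{equation}
Set $\m=\h\cap\lv$. Fix a simple factor $G_i$ whose diagram $\Delta_i$ meets $J$, and let $\Phi_i$ be its root system.

\begin{lemma}\label{lem:G2}
If $p=3$, then $G_i$ is not of type $G_2$.
\end{lemma}

\begin{proof}
Suppose it is, with $\a_1$ short. The $e_\ga$ and $h_\ga$ with $\ga$ short span a simple $G$-module $\n$ of dimension $7$. The space $\h\cap\n$ contains $e_{2\a_1+\a_2}$, and differs from $\n$ by (F1).

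The projection of $H_0$ to $G_i$ contains all positive root subgroups, and $U_{-\de}$ for $\de\in\Delta_L\cap\Delta_i$. So $\h\cap\n$ is stable under $e_{\a_1}+e_{\a_2}$. This element acts on $\n$ with one Jordan block, the successive coefficients being $\pm1$ or $\pm2$. Hence $\h\cap\n$ is the sum of the $d$ highest weight spaces, with $1\leq d\leq6$.

Its stabilizer in $\g$ is $T$-stable. Testing on root vectors shows that it lies in $\lp^{\a_2}$ for $d=2$, and in $\lp^{\a_1}$ for $d=1,3$. By self-duality of $\n$, the values $d$ and $7-d$ give the same stabilizer. So $\h\subset\lp^{\a_j}$ for some $j$ such that $U_{-\a_j}$ does not preserve $\h\cap\n$. Then $\a_j\in J$, against (\ref{eq:notin}).
\end{proof}

Consequently $[e_\ga,e_\de]\neq0$ whenever $\ga$, $\de$ and $\ga+\de$ belong to $\Phi_i$. The list of rank two root systems also shows that, for distinct roots $\be,\be'$,
\begin{equation}\label{eq:cong}
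\pr{\be'}\be\equiv\pr\be{{\be'}}\equiv2\pmod p\ \Longrightarrow\ p=3\text{ and }\pr{\be'}\be=\pr\be{{\be'}}=-1.
\end{equation}

Let $\a\in J\cap\Delta_i$. A root has {\it shape $\a$} if it is congruent to $\a$ modulo $\ZZ\Delta_L$. The $f_\be$ with $\be$ of shape $\a$ span an $L$-module $\g(\a)$, which we also view inside $\g/\lp^\a$. Let $W_\a$ be its intersection with the image of $\h$.

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item A nonzero subspace of $\g(\a)$ stable under the $e_\de$, $\de\in\Delta_L$, contains $f_\a$.
\item The space $W_\a$ is nonzero and stable under $K$ and $\m$. We have $[e_\ga,W_\a]\subset\m$ for all $\ga$ of shape $\a$.
\item If $f_\be$ occurs in an eigenvector of $S$ in $W_\a$, then $h_\be\in\m$.
\end{enumerate}
\end{lemma}

\begin{proof}
A positive root involving $\a$ is reached from $\a$ by adding simple roots one at a time. So the vectors of $\g/\lp^\a$ killed by all $e_\ga$, $\ga\in\Delta$, are the multiples of $f_\a$. The group $U$ fixes $\g(\a)$ in $\g/\lp^\a$, and the first assertion follows. Every weight space of $Z(L)_0$ in $(\g/\lp^\a)^U$ contains an eigenvector of $B$, so $(\g/\lp^\a)^U=\g(\a)$.

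The image of $\h$ is a nonzero $U$-module by (\ref{eq:notin}), so $W_\a\neq0$. Its stability is clear. If $y\in W_\a$, then $y+x\in\h$ for some $x\in\lp^\a$. Since $e_\ga$ and $[e_\ga,x]$ lie in $\lu^\a\subset\h$, we get $[e_\ga,y]\in\h\cap\lv$. In the situation of the last assertion, $[e_\be,y]$ is fixed by $S$, so it is a nonzero scalar times $h_\be$.
\end{proof}

We call a connected component $C$ of $\Delta_L$ {\it full} if $\m$ contains all the root vectors of its root system $\Phi_C$.

\begin{lemma}\label{lem:notfull}
Suppose that some component $C\subset\Delta_i$ is not full. Then $p=3$, and $G_i$, $J\cap\Delta_i$ and the block of $C$ are as in the second or third row of the table. Moreover, the double roots of this block are thin, $W_\a=\KK w$, and $h_\theta\in\h$.
\end{lemma}

\begin{proof}
Let $\Theta=\{\de\in\Phi_C:e_\de\notin\m\}$. If $C$ belongs to a graph block, the intersection of $\m$ with the subalgebra generated by the root vectors of $C$ is $L$-stable, so $\Theta=\Phi_C$. Otherwise the block is one of (R2)--(R5), and $\Theta$ consists of the roots over the short roots. In both cases $\Theta$ is symmetric, spans the same space as $\Phi_C$, and meets every Weyl group orbit in $\Phi_C$.

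Let $\a\in J$ be any vertex adjacent to $C$. Let $y\in W_\a$ be any common eigenvector of $S$ and $\m\cap\lt$, and let $f_\be$ occur in $y$. We claim that $\be+\de$ is a root for some $\de\in\Theta$. If $\be$ is not orthogonal to $\Phi_C$, take $\de\in\Theta$ with $\pr\be\de<0$. Suppose that $\be$ is orthogonal to $\Phi_C$. The vectors of $\g(\a)$ killed by all root vectors of $C$ form an $L$-submodule not containing $f_\a$, which is zero by Lemma~\ref{lem:W}. So $\be+\de$ is a root for some $\de\in\Phi_C$. The Weyl group of $C$ fixes $\be$ and moves $\de$ into $\Theta$. This proves the claim.

The vector $[e_{\be+\de},y]\in\m$ has $S$-weight $\rho(\de)$ and involves $e_\de\notin\m$. So it also involves $e_{\de'}$ for a second root $\de'$ with $\rho(\de')=\rho(\de)$, and $e_{\de'}\notin\m$. Hence $f_{\be'}$ occurs in $y$, where $\be'=\be+\de-\de'$. By Lemma~\ref{lem:W}, $y$ is an eigenvector of $h_\be$ and of $h_{\be'}$. Now (\ref{eq:cong}) gives $p=3$ and
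$$\pr\de\be-\pr{\de'}\be=-3.$$
As $\Phi_i\neq G_2$, these two integers have absolute values $1$ and $2$, in some order. So $\de$ and $\de'$ have different lengths, and $\be,\be'$ are short roots at an angle $2\pi/3$. Thus $\Phi_i$ has type $C_n$ or $F_4$. Since $\be$ is orthogonal to neither $\de$ nor $\de'$, the components of both roots are adjacent to $\a$.

If these components coincide, the block is (R4), and we are in the third row. Otherwise they have isomorphic Weyl groups, one contains a long root, and the other a short root. In $C_n$ or $F_4$ this forces both to be single vertices. Neither is full. The argument above applies to every neighbor of either vertex, and shows that it is adjacent to both. So $\Delta_i$ has three vertices, and we are in the second row.

Let $K_i$ be the simple factor of $K$ given by this block. We have seen that the weight of $y$ has multiplicity at least two in $\g(\a)$. In both rows this happens only for the zero weight of $K_i$. Such vectors $y$ span $W_\a$, so $K_i$ acts trivially on $W_\a$, and $W_\a=\KK w$. Finally $h_\theta=h_\be+h_{\be'}\in\h$.
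\end{proof}

\begin{lemma}\label{lem:full}
Suppose that all components of $\Delta_L\cap\Delta_i$ are full. Then $p=3$, $G_i$ has type $A_2$, and $\Delta_i\subset J$. Moreover, $\h$ contains $h_{\a_1}$ and $h_{\a_2}$, and meets $\KK f_{\a_1}\oplus\KK f_{\a_2}$ in a line $\KK w$ as in Section~\ref{sec:exc}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:W}, $f_\a\in W_\a$ and $h_\a\in\h$ for all $\a\in J\cap\Delta_i$. So $\h$ contains the span $\lt_i$ of the $h_\ga$, $\ga\in\Phi_i$. Hence, for every $\a\in\Delta_i$, $\h$ contains $e_\a$ and an eigenvector of $\lt_i$ in which $f_\a$ occurs. By (F1), $\h$ does not contain all these $f_\a$. Roots of $\Phi_i$ have nonzero weights on $\lt_i$, and the other roots have weight zero. So two distinct roots $\be,\be'\in\Phi_i$ have the same weight.

By (\ref{eq:cong}), $p=3$ and $\be,\be'$ span a system $A_2$. The root $-\be-\be'$ has the same weight too. Let $\ga\in\Phi_i$ be a root of the same length outside this plane. The pairings of $\ga^\vee$ with $\be$, $\be'$ and $-\be-\be'$ lie in $\{0,\pm1\}$, are congruent modulo $3$, and have sum zero. So they vanish. The roots of this length therefore form a system with a component $A_2$, and $\Phi_i$ is $A_2$ or $G_2$. Lemma~\ref{lem:G2} excludes $G_2$.

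In type $A_2$, the weight space in question is spanned by $f_{\a_1}$, $f_{\a_2}$ and $e_{\a_1+\a_2}\in\h$. So $\h\cap(\KK f_{\a_1}\oplus\KK f_{\a_2})$ is a proper subspace in which both vectors occur. It is a line containing neither of them, and so $\Delta_L\cap\Delta_i=\emptyset$.
\end{proof}

\begin{prop}\label{prop:lie}
Let $(G,H)$ be primitive of minimal rank, with $p$ odd, and let $G_i$ be a simple factor meeting $J$. Then $p=3$, $G_i$ and $J\cap\Delta_i$ appear in the table, and $\h\cap\g_i'$ is the preimage of $\e$ under $\g_i'\to\Lie\,(G_i)_\ad$. It maps onto $\e$.
\end{prop}

\begin{proof}
By the two preceding lemmas, $h_\theta\in\h$. This element acts on $\g_i'$ by the level modulo $3$, and kills $\lt$ and the other root spaces. As $\h\supset\lu$, the space $\h\cap\g_i'$ is graded by the level, and its part of level $-1$ is $\KK w$.

The weights of $S$ in level $-2$ are distinct. So if $\h\cap\g_i'$ had a nonzero part of level $-2$, it would contain a root vector of that level. A bracket with a suitable root vector of level $1$ would give a root vector in $\KK w$, which is absurd.

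The part of level $0$ is given by Lemma~\ref{lem:full} in type $A_2$, and by Lemma~\ref{lem:notfull} and (\ref{eq:thin}) in the other types.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:1}]
A standard pair is of minimal rank by Propositions~\ref{prop:red} and~\ref{prop:aff}. With the notation of (\ref{eq:Q}), $H_0/U'$ is reductive, so $P'=P$ and $Q=HP$. Basic pairs are faithful, so $\ker\pi$ is the largest normal subgroup of $Q$ contained in $H$.

Conversely, let $(G,H)$ be of minimal rank. If $H$ is smooth or $H_0$ is reductive, then $U\subset H\subset P$. Dividing $(P/U,H/U)$ by the kernel of the action gives a basic pair, by Proposition~\ref{prop:aff}. This covers the case $p=0$. For $p\geq5$, a primitive pair has $J=\emptyset$ by Proposition~\ref{prop:lie}, so it is basic. We conclude by Proposition~\ref{prop:red}.

For a standard pair, (\ref{eq:Q}) shows that the image of $\h$ in $\g/\lp$ is that of $\Lie\,Q$, which is $T$-stable. The three groups $E$ of Section~\ref{sec:exc} are of minimal rank by Proposition~\ref{prop:H0}. For them this image is $\KK w$, so they are not standard.

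Let $p=2$ and $G=(\PGL_2)^4$, with maximal unipotent subgroup $U$. The root vectors $e_j,f_j$ span an abelian ideal $\n$ with zero $p$-map, and $U$ acts trivially on $\n/\lu$. For a plane $A$ in the span of $f_1,\dots,f_4$, let $H_A$ be the product of $U$ and the subgroup of height one with Lie algebra $\lu\oplus A$. It is of minimal rank and has Lie algebra $\lu\oplus A$. So it is not standard unless $A$ is $T$-stable. An element conjugating $H_A$ to $H_{A'}$ normalizes $U$, whence $A'\in T\cdot A$. The Grassmannian of planes has dimension $4$, while its $T$-orbits have dimension at most $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Let $E\subset G$ be an exceptional subgroup, attached to factors $G_1,\dots,G_r$ and algebras $\e_i$. Let $U$ be the unipotent radical of $E_0$. Let $R$ be the reductive group generated by the $K_i$, the $\theta_i^\vee(\Gm)$, $Z(G)_0$ and the other simple factors. Let $N$ be the subgroup of height at most one whose Lie algebra is the sum of the preimages of the $\e_i$ in the $\g_i'$. It is normal in $E$. The center of $G_i$ lies in $N$ in type $A_2$, and in $K_i$ in the other types. So Proposition~\ref{prop:E} gives $E=NUR$. Hence $D=NUK_1\cdots K_r$ is normal in $E$, and $E/D$ is a reductive quotient of $R$.

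Let $(G,H)$ be primitive of minimal rank, and let $G_1,\dots,G_r$ be the factors meeting $J$. The group $H$ stabilizes each $\h\cap\g_i'$. By Proposition~\ref{prop:lie} and Lemma~\ref{lem:notfull}, we get $D\subset H\subset E$ for an exceptional subgroup $E$, and $K\subset R$. The pair $(R,K)$ is of minimal rank, as its blocks show. So $(E/D,H/D)$ is of minimal rank, and $(H/D)_0$ is reductive. By Proposition~\ref{prop:aff}, it becomes basic after dividing by the kernel of the action.

Conversely, let $H=\pi^{-1}(K')$, where $(G',K')$ is basic and $\pi:E\to G'$ is a surjection trivial on the $K_i$. Then $\pi(U)=1$ and $\pi(R)=G'$. So $H_0=UK$, where $K$ is a reductive subgroup of minimal rank of $R$ containing the $K_i$. Propositions~\ref{prop:blocks} and~\ref{prop:H0} show that $(G,H)$ is of minimal rank. Since $\theta_i^\vee$ is central in $R$, $d\pi$ kills $w_i$. So $\h\not\subset\lp^\a$ for all $\a\in J$, and $(G,H)$ is primitive as soon as it is faithful.

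In view of Proposition~\ref{prop:red}, only uniqueness remains. Let $(G,H)$ be induced from a primitive pair $(G',H')$ by $\pi:Q\to G'$, with $Q$ parabolic. As $(G',H')$ is faithful, $\pi$ kills the kernel of the action on $G/H$. Let $P''$ be a smooth parabolic subgroup containing $H$. Both $P''$ and $P'$ contain $P$. By (F3) and (\ref{eq:Q}), $\pi(Q\cap P'')=\pi(P'\cap P'')$. This is a smooth parabolic subgroup containing $H'$, so it is $G'$. As $\ker\pi\subset P''$, we get $Q\subset P''$, and $\pi$ kills $U''\subset U'$.

Thus $(Q,\pi)$ descends through every step of the proof of Proposition~\ref{prop:red}, and we may assume $(G,H)$ primitive. Now $\Lie(Q\cap U'^-)$ is a sum of root spaces of negative level contained in $\h$. It is zero by Proposition~\ref{prop:lie}. So $Q$ is smooth, whence $Q=G$ and $\ker\pi=1$.
\end{proof}

For the last proof we use the following result of \cite{Wen,HL}. Let $p\geq5$, and let $G_{(n)}$ be the $n$-th Frobenius kernel. The parabolic subgroups with reduced part $\bigcap_{\a\in J}P^\a$ are the groups $Q=\bigcap_{\a\in J}G_{(n_\a)}P^\a$, with $n_\a\geq0$ arbitrary; and $Q\cap U_{-\a}$ has order $p^{n_\a}$.

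\begin{proof}[Proof of Theorem~\ref{th:3}]
By Theorem~\ref{th:1}, we must list the parabolic subgroups $Q\supset B$, their reductive quotients $G'$, and the conjugacy classes of basic pairs $(G',K')$. Let $L\supset T$ be the Levi subgroup of the reduced part of $Q$. For $\a\notin\Delta_L$, set $q_\a=p^{n_\a}$.

By (\ref{eq:Q}), $\pi$ is determined by its restriction to $L$. By the isogeny theorem \cite{St}, a reductive quotient of $L$ is given by the character group $X'\subset X$ of the image of $T$, and by its simple roots $q_\a\a\in X'$. Here $\a$ runs over a subset $I$ of $\Delta_L$, and $q_\a$ is a power of $p$. If we set $q_\a=0$ on $\Delta_L\setminus I$, the only condition is that
\begin{equation}\label{eq:div}
\pr{X'}\a\subset q_\a\ZZ
\end{equation}
for $\a\in\Delta_L$. We claim that this quotient extends to $Q$ if and only if (\ref{eq:div}) holds for all $\a\in\Delta$.

Suppose that it extends, and let $\a\notin\Delta_L$. Then $\pi$ kills $U_\a$ and $Q\cap U_{-\a}$. For $t^{q_\a}=0$ we have $u_\a(1)u_{-\a}(t)\in(Q\cap U_{-\a})\,\a^\vee(1+t)\,U_\a$. So $\pi$ kills $\a^\vee(\mu_{q_\a})$, which is (\ref{eq:div}).

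Conversely, assume (\ref{eq:div}) on $\Delta$. Nonzero Cartan integers are prime to $p$, so Condition~2 of the theorem holds. We argue by induction on $\sum_{\a\notin\Delta_L}q_\a$, the case $\Delta_L=\Delta$ being trivial. If $q_\a=1$ for some $\a\notin\Delta_L$, then $Q\subset P^\a$, and we replace $G$ by $P^\a/U^\a$. Otherwise, choose a component $\Delta_i\not\subset\Delta_L$. By Condition~2, $p$ divides $q_\a$ for all $\a\in\Delta_i$. So $X'$ lies in
$$\bar X=\{\chi\in X:\pr\chi\a\in p\ZZ\text{ for all }\a\in\Delta_i\}.$$
This lattice, with the roots of $\Phi_i$ multiplied by $p$, defines an isogeny $G\to\bar G$. Its kernel lies in $Q$, and $L\to G'$ factors through the image of $L$. Replacing $G$ by $\bar G$ divides $q$ by $p$ on $\Delta_i$. The claim follows.

Since $q$ is constant on the components of $I$, the Dynkin diagram of $G'$ is $I$. By Proposition~\ref{prop:blocks}, the conjugacy classes of products of pairs (R1)--(R5) in $G'_\ad$ correspond to the involutions $\sigma$ of Condition~1. Let $K'\subset G'$ be the semisimple subgroup lifting such a product. Its simple coroots are proportional to the $\a^\vee/q_\a+(\sigma\a)^\vee/q_{\sigma\a}$. Let $M$ be their orthogonal in $X'$, so that $X'/M$ is the character group of a maximal torus of $K'$. The pair $(G',K')$ is basic exactly when $K'$ is adjoint, that is, when
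$$X'=M+\sum_{\a\in I}\ZZ q_\a\a.$$
So we obtain a quadruple as in the theorem, and it determines $X'$.

Conversely, given a quadruple, define $X'$ by this formula and set $\Delta_L=I\cup q^{-1}(0)$. Conditions~2 and~3 give (\ref{eq:div}). The orthogonal of the coroots of $K'$ in $\sum_{\a\in I}\ZZ q_\a\a$ is generated by the $q_\a\a-q_{\sigma\a}\sigma\a$. By Condition~4, their orthogonal in $X'$ is therefore $M$. So the two constructions are mutually inverse.
\end{proof}

\begin{thebibliography}{CGP15}

\bibitem[CGP15]{CGP} B.~Conrad, O.~Gabber and G.~Prasad, {\it Pseudo-reductive groups}, second edition, Cambridge University Press, 2015.

\bibitem[HL93]{HL} W.~Haboush and N.~Lauritzen, Varieties of unseparated flags, {\it Contemp. Math.} {\bf 153} (1993), 35--57.

\bibitem[Kno95]{Kn} F.~Knop, Homogeneous varieties for semisimple groups of rank one, {\it Compositio Math.} {\bf 98} (1995), 77--89.

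\bibitem[KR15]{KR1} F.~Knop and G.~R\"ohrle, Spherical subgroups in simple algebraic groups, {\it Compos. Math.} {\bf 151} (2015), 1288--1308.

\bibitem[KR26]{KR2} F.~Knop and G.~R\"ohrle, Spherical subgroups in reductive algebraic groups, arXiv:2607.03864.

\bibitem[Mac23]{Mac} M.~Maccan, Parabolic subgroups in characteristics two and three, arXiv:2312.00415.

\bibitem[MT25]{MT} M.~Maccan and R.~Terpereau, Horospherical subgroups in positive characteristic, arXiv:2509.15003.

\bibitem[Pre15]{Pre} A.~Premet, A modular analogue of Morozov's theorem on maximal subalgebras of simple Lie algebras, arXiv:1512.05614.

\bibitem[Pur18]{Pur} T.~Purslow, Maximal subalgebras of the exceptional Lie algebras in low characteristic, arXiv:1803.06357.

\bibitem[Res10]{Res} N.~Ressayre, Spherical homogeneous spaces of minimal rank, {\it Adv. Math.} {\bf 224} (2010), 1784--1800; arXiv:0909.0653.

\bibitem[Ste99]{St} R.~Steinberg, The isomorphism and isogeny theorems for reductive algebraic groups, {\it J. Algebra} {\bf 216} (1999), 366--383.

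\bibitem[Wen93]{Wen} C.~Wenzel, Classification of all parabolic subgroup-schemes of a reductive linear algebraic group over an algebraically closed field, {\it Trans. Amer. Math. Soc.} {\bf 337} (1993), 211--218.

\end{thebibliography}
\end{document}
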